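\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\title{Tilings of the sphere by congruent general quadrilaterals: beyond the edge-to-edge case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\aaa{\alpha}
\newcommand\bbb{\beta}
\newcommand\ccc{\gamma}
\newcommand\ddd{\delta}
\newcommand\ep{\varepsilon}
\newcommand{\mb}{\mathbf}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Spherical quadrilaterals with at least three different side lengths are studied as tiles, with no edge-to-edge condition and no condition on vertex degrees. The convex tiles with an angle that is an irrational multiple of $\pi$ are completely classified: they form $5$ classes, one of which consists of five exceptional types with $8$ tiles. The concave tiles of tilings with more than $16$ tiles are classified for arbitrary angles: they form $2$ classes. We construct tilings for all classes and give geometric data.
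\end{abstract}

\section{Introduction}

Edge-to-edge tilings of the sphere by congruent polygons are now well understood. The triangle case was finished by Ueno and Agaoka \cite{ua}. The quadrilateral case was settled by Liao, Qian, Wang and Xu \cite{lqwx,lw,lqwx3}, and independently by Cheung, Luk and Yan \cite{cl,cly}. Curved sides have recently been treated for triangles \cite{jlwwy}. Much less is known when a corner of one tile may lie inside a side of another. There are results for isosceles triangles \cite{da}, for triangles with an irrational angle \cite{clw}, and for regular polygons \cite{aehj}. For quadrilaterals, we have found examples in the literature but no classification.

In this paper a \emph{quadrilateral} is a disk on the unit sphere bounded by a simple closed path of four great arcs, with no angle equal to $\pi$. It is \emph{convex} if all its angles are $<\pi$, and \emph{concave} otherwise. It is \emph{general} if its sides have at least three different lengths, so that their cyclic order is $aabc$ (written $a^2bc$), $abac$ or $abcd$. An angle is \emph{irrational} if it is an irrational multiple of $\pi$. For $a^2bc$, we write $\aaa,\bbb,\ccc,\ddd$ for the angles between the sides $aa$, $ab$, $ac$, $bc$.

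Our starting point is the main theorem of \cite{lqwx}, together with its Lemma 3. If a general quadrilateral gives an edge-to-edge tiling with $f$ tiles and all vertex degrees $\ge3$, then it is $a^2bc$, and up to $\bbb\leftrightarrow\ccc$ it satisfies one of
\begin{equation}\label{known}
\begin{aligned}
&\aaa=\tfrac{2\pi}{n},\quad \bbb+\ccc+\ddd=2\pi, && f=2n\ge6;\\
&\aaa=\tfrac{2\pi}{3},\quad \ddd=\tfrac{\pi}{2},\quad \bbb+\ccc=\pi, && f=24;\\
&(\aaa,\bbb,\ccc,\ddd)=(\tfrac{n-1}{n},\tfrac1n,\tfrac{n+1}{2n},\tfrac12)\pi, && f=8n\ge16.
\end{aligned}
\end{equation}
We drop both conditions on the tiling.

\begin{theorem*}
Let $Q$ be a general quadrilateral of area $4\pi/f$. Suppose that $Q$ is convex with an irrational angle, or that $Q$ is concave and $f>16$. Then congruent copies of $Q$ tile the sphere if and only if its corners can be named $A,B,C,D$ in cyclic order so that one of the following holds.
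\begin{enumerate}
\item Earth map tiles: $AB=AD$ and $\angle A=\frac{2\pi}{n}$, with $f=2n$ for an integer $n\ge3$.
\item Pinwheel tiles: $AB=AD$, $\angle B+\angle D=\pi$ and $\{\angle A,\angle C\}=\{\frac{2\pi}{3},\frac{2\pi}{n}\}$, with $n=3,4,5$ and $f=12,24,60$.
\item Half rhombi: $AB=BC+DA$, $\angle C+\angle D=\pi$, and $(\angle A,\angle B)$ is
\begin{itemize}
\item $(\pi-\frac{\pi}{n},\frac{2\pi}{n})$, with $f=4n$ for an integer $n\ge3$; or
\item $(\frac{2\pi}{3},\frac{\pi}{2})$ or $(\frac{2\pi}{3},\frac{2\pi}{5})$, with $f=24$ or $60$.
\end{itemize}
\item Half parallelograms: $AB/(BC+DA)=2$ or $\frac12$, $\angle C+\angle D=\pi$ and $(\angle A,\angle B)=(\frac{3\pi}{4},\frac{\pi}{2})$, with $f=16$.
\item Five exceptional types, with $f=8$:
\[
\begin{array}{c|l|l}
&(\angle A,\angle B,\angle C,\angle D)&\text{sides}\\ \hline
\mathrm{(a)}&(\frac\pi2,\ \frac\pi2,\ t,\ \frac{3\pi}{2}-t)&AB=BC+DA\\
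\mathrm{(b)}&(\frac\pi2,\ t,\ \frac\pi2,\ \frac{3\pi}{2}-t)&AB=CD=BC+DA\\
\mathrm{(c)}&(\pi-\frac t2,\ t,\ \pi-t,\ \frac{\pi+t}{2})&AB=BC\\
\mathrm{(d)}&(\pi-\frac t2,\ t,\ \pi-t,\ \frac{\pi+t}{2})&BC=AB+CD\\
\mathrm{(e)}&(t,\ 2\pi-2t,\ \frac\pi2,\ t)&DA=AB=2BC
\end{array}
\]
\item Half lunes: $BC=DA$ and $\angle C+\angle D=2\pi$, with $f$ an even integer. This forces $AB=\pi$.
\end{enumerate}
\end{theorem*}

The concave tiles with $f>16$ are those of Classes 1 and 6. We also show that, for $f\ge3$, an edge-to-edge tiling by a general quadrilateral with a vertex of degree $2$ consists of halved lunes (Proposition \ref{deg2}). So the degree condition in \cite{lqwx} is superfluous for $a^2bc$-quadrilaterals without a flat angle.

Class 1 is known from \cite{lqwx,cl}. Classes 2 and 3 come from cutting the tiles of classical tilings, and for $f=12,24,60$ they are degenerate cases of the pentagonal subdivisions in \cite{wy}. The member of Class 4 with three equal sides occurs in the edge-to-edge classification \cite{cly,lqwx3}. The main content of the theorem is that the list is complete.

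The theorem lists the tiles, and does not list all tilings by each tile. It leaves two cases open: convex quadrilaterals with all angles rational, which include the last line of \eqref{known}, and concave quadrilaterals with $f\le16$.

\subsubsection*{Outline of the Paper}

We compare the sides lying on the two banks of a segment of the tiling. Such comparisons are standard for triangles \cite{da,la}. An irrational angle confines the vertices to a hyperplane, an idea used in \cite{lqwx3,clw}. A concave tile allows at most four corners of the tiling to be points inside a side.

Section \ref{basic} sets up the tools. Section \ref{types} reduces the convex case to six types of vertex combinations, which are solved in Sections \ref{five} and \ref{six}. Section \ref{concave} treats concave tiles. Each class is constructed where it first arises.

\section{Basic Facts}\label{basic}

We fix a tiling by $f\ge3$ copies of a general quadrilateral $Q$. Note that at most one pair of sides of $Q$ have equal length. Unless stated otherwise, \emph{angles are now measured in units of $\pi$}, and lengths in radians. The angle sum of $Q$ is $2+\ep$, where $\ep=4/f$.

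The corners are called $X,Y,Z,W$, and their angles $x,y,z,w$. We often use one of the two labelings in Fig. \ref{labels}.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0) node[below left]{$X$} -- node[below]{$e$} (2,0) node[below right]{$Y$} -- node[right]{$g$} (2,2) node[above right]{$Z$} -- node[above]{$m$} (0,2) node[above left]{$W$} -- node[left]{$k$} (0,0);
\begin{scope}[xshift=6cm]
\draw (0,0) node[below left]{$X$} -- node[below]{$p$} (2,0) node[below right]{$Z$} -- node[right]{$r$} (2,2) node[above right]{$Y$} -- node[above]{$s$} (0,2) node[above left]{$W$} -- node[left]{$q$} (0,0);
\end{scope}
\end{tikzpicture}
\caption{The first and the second labeling.}\label{labels}
\end{figure}

\subsection*{Vertex}

A \emph{vertex} is a point that is a corner of some tile. It is a \emph{half vertex} if it lies inside a side of another tile, and a \emph{full vertex} otherwise. The corners at it have angle sum $1$ or $2$ respectively, so no vertex contains all of $X,Y,Z,W$. Its \emph{degree} is the number of its corners. We write full vertices as monomials, such as $x^2y$, and half vertices in brackets, such as $[zw]$. Two corners \emph{meet} if they lie at one vertex.

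Let $v,h$ be the numbers of full and half vertices, and $v_i,h_i$ the numbers of those of degree $i$. Adding all angles, and then counting the $4f$ corners, gives
\begin{align}
2v+h&=2f+4,\label{count1}\\
2v_2+v_3&=8+\sum_{i\ge5}(i-4)v_i+\sum_{i\ge3}(i-2)h_i.\label{count2}
\end{align}
The tiling is edge-to-edge exactly when $h=0$. By \eqref{count1}, $v\ge f$ implies $h\in\{0,2,4\}$.

\subsection*{Angle}

\begin{lemma}\label{convex}
If $Q$ is convex, then $v_3\ge8$, $f\ge6$, and the following hold.
\begin{enumerate}
\item A half vertex contains at most two of $X,Y,Z,W$.
\item Each angle is $>\ep/2$, and each side is shorter than the sum of the others.
\item If $2\theta\ge1+\ep$, then each side at the angle $\theta$ is shorter than the sum of the two sides not at $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v_2=0$, so $v_3\ge8$ and $4f\ge24$. Any three angles have sum $>1$. The tile lies in the lune spanned by any of its angles, and its sides are shortest paths. This gives (1) and (2). The triangle cut off at $\theta$ by a diagonal has angle sum $<1+\ep$, so in (3) its largest angle is $\theta$. Then the diagonal is its longest side, and (3) follows from the triangle inequality.
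\end{proof}

The next fact is a form of \cite[Lemma 4]{lqwx}.

\begin{lemma}\label{kite}
An $a^2bc$-quadrilateral has $\bbb\ne\ccc$.
\end{lemma}

\begin{proof}
Otherwise the reflection in the bisector of $\aaa$ exchanges the rays from $\bbb$ along $b$ and from $\ccc$ along $c$. Their great circles are distinct because $\ddd\ne1$, so they meet only on the mirror. Hence $b=c$.
\end{proof}

\subsection*{Edge}

The vertices cut the boundaries of the tiles into edges. At each half vertex, join the two edges lying in the side that passes through it. The resulting arcs are the \emph{seams}. A seam has two ends, or is a great circle without ends. Each of its two \emph{banks} is a sequence of whole sides, written for example $k\cdot g$.

Each half vertex is interior to exactly one seam, where it is the \emph{junction} of two sides of one bank. We name a junction by these two sides, for example $(k,g)$. A seam with ends and $i$ junctions has $i+2$ sides. A seam without junctions is \emph{trivial}. A side is \emph{entire} if it is a bank by itself.

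A \emph{flag} $X_e$ is a corner $X$ of a tile together with a side $e$ at that corner. The two flags forming a junction are \emph{outer}. Every other flag \emph{faces} a flag of the neighboring corner, and the two form a \emph{contact}, written for example $X_e|Y_g$. The contacts are exactly the ends of the seams. A contact is a \emph{mismatch} if its sides have different lengths, which happens exactly when its seam is nontrivial. A vertex is \emph{matched} if it has no mismatch.

\subsection*{Basic Techniques}

We use the following rule without further mention: \emph{the two banks leaving a contact have the same length and end at the same vertex, and a bank continues past a corner only at a half vertex.}

\begin{lemma}\label{eight}
There are at most $2h$ mismatches. If $h\le4$ and there are $8$ mismatches, then each nontrivial seam consists of one long side and two short sides. In this case the mismatches cannot all consist of the same two corners with the same respective lengths.
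\end{lemma}

\begin{proof}
Each nontrivial seam has at least one junction and at most two ends. For the last claim, the flags at the two ends of a long side have equal lengths but different corners.
\end{proof}

\begin{lemma}[Parity Lemma]\label{parity}
At a matched full vertex, each length belongs to an even number of flags. At a full vertex with exactly one mismatch, exactly the two lengths of the mismatch belong to an odd number of flags. Moreover:
\begin{enumerate}
\item A matched full vertex of degree $3$ occurs only for $a^2bc$, and is $\aaa^3$, $\aaa\bbb^2$, $\aaa\ccc^2$ or $\bbb\ccc\ddd$.
\item A matched full vertex $\theta\phi$ or $\theta\phi\psi^2$, with different corners $\theta,\phi$, occurs only for $abac$, and then $\theta,\phi$ are the two ends of $b$ or of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The contacts pair up the flags. For $abac$ and $abcd$, the lengths split into two sets such that each corner has one flag in each set, so a matched full vertex has even degree. For $a^2bc$, three edges at a matched vertex are $aaa$, $aab$, $aac$ or $abc$. In (2), the corners $\theta,\phi$ must have the same two lengths. Since $Q$ is general, they are adjacent and their other sides are equal.
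\end{proof}

To \emph{fold} a segment means to glue it to itself by reversing it about its midpoint. This creates a cone point of angle $1$.

\begin{lemma}\label{glue}
Suppose that copies of a quadrilateral are glued isometrically into a closed connected surface, with total angle $2$ at all points other than the following cone points: none; or three, of angles $1,1,\frac2n$ with an integer $n\ge2$; or one, of angle $1$, on a surface of area $\pi$. Then the quadrilateral tiles the sphere.
\end{lemma}

\begin{proof}
By the Gauss--Bonnet formula, the surface is $S^2$, $\mathbb{RP}^2$, or one of the orbifolds $S^2(2,2,n)$, $\mathbb{RP}^2(2)$. Each is finitely covered by $S^2$. The lifted metric is smooth of curvature $1$, so it is the round metric.
\end{proof}

\section{Vertices of a Convex Tile}\label{types}

In Sections \ref{types}--\ref{six}, $Q$ is convex and has an irrational angle. If $h=0$, then \eqref{known} puts $Q$ in Class 1 or 2. So \emph{we assume $h>0$}. Two corners are \emph{paired} if they occur equally often at every vertex.

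\begin{proposition}\label{avc}
After renaming the corners, all vertices belong to one of the following lists.
\[
\begin{array}{c|l|l}
\text{Type}&\text{possible vertices}&\text{conditions}\\ \hline
\mathrm{I}&xzw,\ y^jzw,\ \text{vertices in $x,y$ only}&y=\ep,\ z+w>1\\
\mathrm{II}&xyz,\ x^2y,\ yz^2,\ w^{2n},\ [w^n]&x=z,\ f=4n\\
\mathrm{III}&x^2y,\ yzw^2,\ z^{2n},\ [z^n]&f=8n\ge16\\
\mathrm{IV}&x^2y,\ zw^2,\ y^{2n}z^{2n},\ [y^nz^n]&f=8n\\
\mathrm{V}&x^3,\ zw^2,\ y^4z^2,\ [y^2z]&f=24\\
\mathrm{VI}&z^2w^2,\ [zw],\ \text{one row of Table \ref{tab}}&z+w=1
\end{array}
\]
\end{proposition}

\begin{table}[htp]
\centering
\caption{The other possible vertices for Type VI.}\label{tab}
\begin{tabular}{l|l}
\hline
$(x,y)$&vertices\\ \hline\hline
$(1-1/n,\,2/n)$, $n\ge3$ odd&$x^2y,\ xy^{(n+1)/2},\ y^n$, and $x^3$ if $n=3$\\
$(1-1/n,\,2/n)$, $n=2l\ge4$&$x^2y,\ y^{2l},\ y^lzw,\ [y^l]$\\
$(2/3,\,1/2)$&$x^3,\ y^4,\ y^2zw,\ [y^2]$\\
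$(2/3,\,2/5)$&$x^3,\ y^5$\\
$(2/3,\,4/9)$&$x^3,\ xy^3$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
First suppose that $Z,W$ are paired. Put $\sigma=z+w$, and treat $zw$ as a single factor $\sigma$.

\subsubsection*{Case $\sigma>1$}

Exactly $f$ vertices contain $\sigma$, and they are full. By \eqref{count1}, there is at most one other full vertex. Since $v_3\ge8$, we may assume that $x\sigma$ is a vertex. This gives Type I.

\subsubsection*{Case $\sigma\le1$}

Up to $x\leftrightarrow y$, a full vertex of degree $3$ is $x^2y$ or $x^3$.

Suppose that $x^2y$ is a vertex. Then $x>\frac12$, $x+y>1$ and $\sigma=x+\ep$. If $\sigma<1$, the only possible half vertex is $[y^l]$, so $y=\frac1l$ and $\frac34\le x=1-\frac y2<\sigma<1$. Then a vertex containing $\sigma$ has at most two factors $x$ or $\sigma$, and its remaining angle is not a multiple of $y$, a contradiction. So $\sigma=1$, $x=1-\ep$ and $y=2\ep$. Some vertex has more $y$ than $x$. It is $y^j$, $xy^j$, $\sigma y^j$ or $[y^j]$, and in each case $n=1/\ep$ is an integer. Solving the angle sums gives the first two rows of Table \ref{tab}.

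Suppose that $x^3$ is a vertex. Then $y+\sigma>\frac43$, so $y,\sigma>\frac13$. If $\sigma<1$, a half vertex is $[y^2]$ or $[\sigma^2]$. Thus one of $y,\sigma$ is $\frac12$, and the other is some $\tau\in(\frac56,1)$. A vertex containing $\tau$ is full, and its remaining angle lies in $(1,\frac76)$ or $(0,\frac13)$. This is not a combination of $\frac12$ and $\frac23$. So $\sigma=1$. A vertex containing $y$ is now $y^3$, $y^4$, $y^5$, $x^2y$, $xy^2$, $xy^3$, $\sigma y^2$ or $[y^2]$. Hence $y\in\{\frac23,\frac12,\frac25,\frac49\}$, as in Table \ref{tab}.

\medskip
From now on no two corners are paired. Choose a $\mathbb Q$-linear map $\theta\mapsto\theta'$ from $\mathbb R$ to $\mathbb Q$, with $1'=0$ and $(x',y',z',w')\ne0$. Identify a vertex with its vector of exponents $\mb n=(n_x,n_y,n_z,n_w)$. All vertices, and also $\mb 1=(1,1,1,1)$, are orthogonal to $(x',y',z',w')$. At most one of $x',y',z',w'$ is zero, since otherwise the other two corners are paired.

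Let $\mb t$ be a full vertex of degree $3$, and $\mb h$ a half vertex. When $\mb 1,\mb t,\mb h$ are independent, each vertex and its angle sum can be written as
\[
\mb n=\nu\mb 1+\lambda\mb t+\mu\mb h,\qquad \Sigma=\nu(2+\ep)+2\lambda+\mu\in\{1,2\}.
\]
The sum of all vertices is $f\mb 1$. So some vertex has $\nu>0$, and some vertex has $\mu<0$.

\subsubsection*{Case $\mb t=xyz$}

Here $w=\ep$ and $w'=0$. After permuting $x,y,z$, the integer vectors orthogonal to $(x',y',z')$ have a basis $(1,1,1)$, $(i,j,0)$, where $i>j\ge1$ because $x'y'z'\ne0$. The coefficient of $(i,j,0)$ is not always zero at the vertices, so it takes both signs. If it is positive, the vertex contains $x^iy^j$. If it is negative, the vertex contains $y^{i-j}z^i$. These angles add up to $2i\le4$. So $(i,j)=(2,1)$, and such vertices are exactly $x^2y$ and $yz^2$. This gives Type II.

\subsubsection*{Case $\mb t=x^3$}

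Here $x'=0$ and $y'z'w'\ne0$. By Lemma \ref{convex}(1), we may assume $\mb h=[y^iz^j]$ with $i>j\ge1$. At any vertex we have $n_w=\nu$, $n_y=\nu+i\mu$ and $n_z=\nu+j\mu$, and the angles $y,z,w$ contribute $\nu(\frac43+\ep)+\mu$.

Take a vertex with $\mu<0$. Then $i\mu<j\mu$ are negative integers, so $\nu\ge i|\mu|\ge2$ and $\nu(\frac43-\frac1i)<2$. This forces $i=\nu=2$, $j=1$ and $\mu=-1$. The vertex is $zw^2$, and $\ep=\frac16$. Now every vertex has $\Sigma=\frac23n_x+\frac32\nu+\mu$, with an integer $\mu\ge-\nu/2$. The solutions give Type V.

\subsubsection*{Case $\mb t=x^2y$}

We may assume that every full vertex of degree $3$ has the form $\theta^2\phi$ with two different corners. We have $x>\frac12$, $x+y>1$, $z+w=x+\ep$ and $y'=-2x'\ne0$. Up to $z\leftrightarrow w$, there are four possibilities for $\mb h$.

\emph{Subcase $\mb h=[xz^j]$.} Then $\Sigma=n_x+n_w(1+\ep)$. This is impossible for $n_w>0$, since $0<\ep<1$.

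\emph{Subcase $\mb h=[z^iw^j]$, $i\ge j\ge1$.} From $z+w>\frac12$ we get $j=1$, and from $z'+w'=x'\ne0$ we get $i\ge2$. Here $\nu=2n_y-n_x$, $\Sigma=n_x+n_w+\nu\ep$ and $n_z=in_w-(i-1)\nu$. A vertex with $\nu>0$ must have $n_w=1$ and $n_x=0$. Then $\nu=2$ and $n_z=0$, and we get the full vertex $yw$, contrary to convexity.

\emph{Subcase $\mb h=[z^n]$.} Then $z'=0$ and $w'=x'$, so $n_x+n_w=2n_y$. Put $d=x-w=z-\ep<\frac12$. Then $\Sigma=2n_y-n_wd+n_zz$, which exceeds $n_y$ if $n_y\ge1$. So a vertex that is not a power of $z$ is full, with $n_y=1$ and $n_wd=n_zz$. Since $d<z$ and $xyw$ is excluded, it is $x^2y$, or $yw^2$ with $d=0$, or $yzw^2$ with $d=z/2$. This gives Type II after $z\leftrightarrow w$, or Type III.

\emph{Subcase $\mb h=[y^iz^j]$, $i,j\ge1$.} Put $u=n_x+n_w$. Then
\[
i\mu=n_y-\tfrac u2,\qquad j\mu=n_z-n_w,\qquad
\Sigma=u+n_w\ep+\mu=u(1-\tfrac1{2i})+n_w\ep+\tfrac{n_y}{i}.
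\]
If $n_w=0$, then $\mu$ is a nonnegative integer, so $n_x$ is even and the vertex is $\mb t$, $\mb h$ or $2\mb h$. If $n_w\ge1$, then $u\le3$, and we have the following.
\begin{itemize}
\item If $u=3$, then $i=1$, $n_y=0$ and $\mu=-\frac32$. So $j=2$, and we get the excluded vertex $w^3$.
\item If $u=2$, then $\mu<0$, so $n_y=0$ and $\mu=-\frac1i$. The vertex is full, so $n_z\ge1$. Hence it is $zw^2$, with $i=j$ and $\ep=\frac1{2i}$.
\item If $u=1$, then $i\mu\notin\mathbb Z$, so $i\ne j$. The vertex is full, since $\mu=-\ep$ would give $n_y=n_z=0$.
\end{itemize}
If $i\ne j$, there are $f$ full vertices containing $w$, and $f/2$ vertices $\mb t$. This contradicts \eqref{count1} and $f\ge6$. So $i=j$, which gives Type IV.
\end{proof}

\section{Types I--V}\label{five}

\begin{proposition}\label{typeI}
A tile of Type I is in Class 1, 5(a) or 5(b).
\end{proposition}

\begin{proof}
Either every $x$ lies in a vertex $xzw$, or some $y^jzw$ is a vertex and $x=jy$. In both cases, the vertices without $z$ have angle sums that are multiples of $y=\ep$. So $f$ is even. Thus $Q$ is in Class 1 if the sides at $Y$ are equal, or if $x=y$ and the sides at $X$ are equal. Assume that neither holds.

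By the Parity Lemma, no vertex $xzw$ or $yzw$ is matched. By \eqref{count1} we have $h\le4$, and there is a full vertex without $z$ only if $h=2$. So $8\le v_3\le2h+1$ gives $h=4$, and then $v_3=8$. Each full vertex of degree $3$ has exactly one mismatch, and all other vertices are matched. By \eqref{count2}, the half vertices have degree $2$, and the remaining full vertices are $y^2zw$.

If all full vertices are $xzw$, then the half vertices are $[y^2]$. The contact at such a vertex joins two copies of the same side, so its other end contains $x^2$, $z^2$ or $w^2$, a contradiction. Hence $y^2zw$ or $yzw$ is a vertex.

Suppose that $y^2zw$ is a vertex, so $x=2y$. By the Parity Lemma we can use the first labeling, with $g=k$. All mismatches are at vertices $xzw$, and contain $X_e$. No nontrivial seam ends at a corner $Y$, so $e$ is not a long side. Thus the short sides are $e\cdot e$, with the junction $[y^2]$. This gives $x=1$, a contradiction.

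So $yzw$ is a vertex. Then $x=y=\frac12$, $z+w=\frac32$ and $f=8$.

Suppose that $X,Y$ are adjacent, and use the first labeling. We have $e\ne g,k$. Also $g\ne k$, since otherwise $z=w$ by symmetry and all angles are rational. No vertex contains $z^2$ or $w^2$, so the contact at each half vertex joins two sides $e$. Its other end is a half vertex too. Hence there are four vertices $xzw$ and four vertices $yzw$, and every short side is $g$ or $k$. By the Parity Lemma, the mismatch has lengths $e,g$ at $xzw$, and $e,k$ at $yzw$. So all long sides have length $e$, and both $g$ and $k$ occur as short sides. As $2g$, $2k$, $g+k$ are distinct, we get $e=g+k$. This is Class 5(a).

Suppose that $X,Y$ are opposite, and use the second labeling. We have $p\ne q$ and $r\ne s$. The two equal sides in the contact at a half vertex lead to $Z$ and to $W$. Up to $z\leftrightarrow w$, they are $p=s$. The junction is then $(q,r)$, so $p=q+r$. This is Class 5(b).
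\end{proof}

\begin{proposition}\label{typeII}
A tile of Type II is in Class 1 or 5(e).
\end{proposition}

\begin{proof}
If the sides at $W$ are equal, then $Q$ is in Class 1. Assume that they differ. Only $W$ occurs at half vertices, so both sides in a contact of two corners $W$ are entire. They are therefore copies of the same side.

Suppose that $W$ is opposite to $Y$. Up to $x\leftrightarrow z$, such a contact leads to a vertex $x^2y$ where two sides $XW$ face each other. The two sides $XY$ there face $YX$ and $YZ$, and all these sides are entire. So $XY=YZ$, and $x=z$ contradicts Lemma \ref{kite}.

So we may assume the cyclic order $W,Y,X,Z$. No vertex contains $y^2$, so the flag of $WY$ at $W$ is always outer. Hence every vertex containing $w$ is $[w^2]$, and $f=8$. Its contact leads to a vertex $yz^2$ where two sides $ZW$ face each other. The two entire sides $ZX$ there face the banks $YX$ and $YW\cdot WY$. So $ZX=XY=2YW$, which is Class 5(e).
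\end{proof}

\begin{proposition}\label{typeIV}
Type III does not occur. A tile of Type IV is in Class 5(c) or 5(d).
\end{proposition}

\begin{proof}
Let $U=yzw^2$ for Type III, and $U=zw^2$ for Type IV. There are $f/2$ vertices $x^2y$ and $f/2$ vertices $U$, so $h\le4$.

Suppose that $f\ge16$. By the Parity Lemma, there cannot be both a matched $x^2y$ and a matched $U$. So $f=16$, each vertex of one kind has exactly one mismatch, and all other vertices are matched.

If the vertices $x^2y$ are matched, we may write them as $\aaa\bbb^2$. Every flag $\bbb_b$ faces a flag $\bbb_b$, so every $\ddd_b$ faces a $\ddd_b$. Thus $w=\ddd$ and $z=\ccc$. All mismatches are then $\ddd_c|\aaa_a$ for Type III, and $\ddd_c|\ccc_a$ for Type IV. This contradicts Lemma \ref{eight}. The case of matched $zw^2$ is symmetric, by $(x,y)\leftrightarrow(w,z)$. If the vertices $yzw^2$ are matched, then $Q$ is $abac$ with $YZ=b$. All mismatches are then $Y_b|X_a$, again contradicting Lemma \ref{eight}.

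It remains to treat Type IV with $f=8$. The vertices are $x^2y$, $zw^2$, $[yz]$ and possibly $y^2z^2$. So $X$ meets only $X,Y$, and $W$ meets only $W,Z$. Neither $X$ nor $W$ occurs at a junction.

\subsubsection*{Case $X,Y,W,Z$ in cyclic order}

Both sides in the contact at a half vertex are entire, so both lead to $X$ or both lead to $W$. By symmetry we may assume $XY=XZ$. Then $WY\ne WZ$, so all junctions are $(WY,WZ)$, and the sides at $X$ are always entire. At $x^2y$, the entire side $YW$ faces a side at $X$. This gives three equal sides, a contradiction.

\subsubsection*{Case $X,Z,Y,W$ in cyclic order}

Use the second labeling. A bank starting at $Z$ ends at $Y$ or $X$, so it cannot face the entire side $s$ leaving $Y$. Hence $Y_s$ is outer at every half vertex, and by symmetry so is $Z_p$. The only bank with more than one side is $p\cdot s$. The flag $Y_s$ at $x^2y$ now gives $s\in\{p,q\}$, and symmetrically $p\in\{s,q\}$. So $p=s$.

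Compare the triangles $ZYW$ and $YZX$, and then $ZXW$ and $YWX$. By the cosine law, $y-z$, $ZW-XY$ and $x-w$ have the same sign. But $x-w=\frac12(z-y)$. So $y=z=\frac12$ and all angles are rational, a contradiction.

\subsubsection*{Case $X,Y,Z,W$ in cyclic order}

Use the first labeling. If $g=e$, or symmetrically $g=m$, then $Q$ is in Class 5(c). Assume $g\ne e,m$. A contact $Y_e|Z_m$ would make $X$ meet $W$, so there is no junction $(g,g)$. In a contact $Y_e|Z_g$, the entire side $e$ would face $g$, which has a different length, or $g\cdot m$, which ends at $W$. Symmetrically there is no contact $Y_g|Z_m$. So the only bank with more than one side is $e\cdot m$.

At $x^2y$, the flag $Y_e$ faces $X_e$, because $Y_e|X_k$ would make $X$ meet $W$. If $Y_g$ faces $X_e$, then $g=e+m$. Otherwise the other two contacts are $Y_g|X_k$ and $X_k|X_e$, and $g=k=e+m$. So $Q$ is in Class 5(d).
\end{proof}

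\begin{proposition}\label{typeV}
Type V does not occur.
\end{proposition}

\begin{proof}
Here $X$ meets only $X$, and $W$ meets only $W,Z$. Neither occurs at a junction.

Suppose that $X$ is adjacent to $Z,W$, and use the second labeling. At $zw^2$, the entire side $p$ faces a bank from $W$ to $X$. This bank does not contain the side $p$, so it is the side $q$, and $p=q$. The other flag $W_q$ at this vertex must also face a single side leading to $X$, but none is left.

Suppose that $X$ is adjacent to $Y,Z$. At $zw^2$, the entire side $ZX$ faces a bank from $W$ to $X$. This bank has two sides, and the second is $YX$, so $YX<ZX$. At its junction $[y^2z]$, the side $ZX$ is not outer. It faces an entire side leading from $Y$ to $X$, so $YX=ZX$, a contradiction.

Suppose that $X$ is adjacent to $Y,W$, and use the first labeling. By Lemma \ref{convex}, we have $2w=1+2y>1+\ep$, and so $k<e+g$. A vertex $x^3$ has a contact $X_k|X_e$. The side $k$ is entire, so the other bank ends at $W$ or $Z$, and begins with $e\cdot g$ or $e\cdot m$. By length it is $e\cdot m$. So the seam ends in a contact $W_k|W_m$ at $zw^2$. The other flag $W_k$ there faces $Z_m$ or $Z_g$. The bank from $Z_m$ ends at $W$ instead of $X$. A bank from $Z_g$ to $X$ contains $g$ and $e$, and is too long.
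\end{proof}

\subsection*{Geometric realization of Classes 1 and 5}

For Class 1, convex or not, glue $AB$ to $AD$, and fold $BC$ and $CD$. Lemma \ref{glue} gives the $2$-layer earth map tiling of \cite{lqwx}.

For four of the types in Class 5, glue two copies $ABCD$ and $A'B'C'D'$ as follows. The order of the letters indicates which ends are identified, and a dot joins two sides at a flat angle.
\[
\begin{array}{c|l|l|l}
&\text{glued}&\text{folded}&\text{vertices}\\ \hline
\mathrm{(a)}&CD\sim D'C',\ AB\sim C'B'\cdot A'D'&BC,\ DA,\ A'B'&ADC',\ BCD',\ [A'B']\\
\mathrm{(c)}&AD\sim A'D',\ BC\sim A'B'&AB,\ C'D',\ DC\cdot B'C'&ABA',\ DD'C',\ [CB']\\
\mathrm{(d)}&AD\sim A'D',\ BC\sim A'B'\cdot C'D'&AB,\ CD,\ B'C'&ABA',\ CDD',\ [B'C']\\
\mathrm{(e)}&CD\sim C'D',\ AB\sim A'D',&A'B'&BDD',\ AA'B',\ [CC']\\
&DA\sim BC\cdot C'B'&&
\end{array}
\]
In each row the angle sums are $2,2,1$, so Lemma \ref{glue} gives a tiling with $8$ tiles.

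For 5(b), use the second labeling, so that $x=y=\frac12$, $z+w=\frac32$ and $p=s=q+r$. Glue six copies into a ring along the sides $p,s$, with upper and lower corners
\[
\begin{array}{|cc|cc|cc|cc|cc|cc|}
\hline
X&W&Z&Y&X&W&Y&Z&W&X&Y&Z\\
Z&Y&X&W&Z&Y&W&X&Y&Z&W&X\\ \hline
\end{array}
\]
Along each boundary of the ring, the missing angles other than $1$, and the lengths between them, read $w,\,q,\,\frac12,\,q+r,\,z,\,r,\,\frac12,\,q+r$ in a suitable direction. So one more copy closes each boundary, and Lemma \ref{glue} applies. This also works for $q=r$.

We record the geometric data in radians; they are not used in the classification. Type (a) is the curve $\tan\frac{AB}{2}\sin\frac{AB}{2}=\cos\frac{BC-DA}{2}$. Type (b) has $AB=\frac\pi2$, and is a union of two birectangular triangles whose third angles add up to $\frac\pi2$. For $\frac\pi4<t<\frac\pi2$, the quadrilaterals with the angles of (c) and (d) form an arc. At one end $DA=0$ and $BC<\frac\pi2<AB$. At the other, $AB$ or $CD$ vanishes and $BC>AB+CD$. So (c) and (d) exist for each such $t$. Type (e) is realized by $\cos t=\frac{\sqrt5-3}{4}$ and $\cos\frac{AB}{2}=\frac{\sqrt5+1}{4\sin t}$.

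\section{Type VI}\label{six}

In Type VI, the corner $X$ meets only $X,Y$, and never occurs at a junction. Since $x\ge y$ and $x+y=1+\ep$, Lemma \ref{convex}(3) applies to $x$. We call the second row of Table \ref{tab} the \emph{even row}. There $f=8l$, so there are exactly $4l$ vertices $x^2y$, and at most four vertices $[y^l]$ or $y^lzw$ in total.

\begin{proposition}\label{adjacent}
A tile of Type VI with $Z,W$ adjacent is in Class 3 or 4.
\end{proposition}

\begin{proof}
Use the first labeling, and put $\bar e=g+k$. We have $k<g+m$.

The side of a flag $W_k$ in a contact is entire, so the facing bank has length $k$ and ends at $X$ or $Y$. Such a bank cannot start with $Z_m$, since it would contain $m$ and $g$. It cannot start with $Y_g$ or $W_m$, since it would contain $k$ properly. Thus
\begin{equation}\label{wk}
W_k\ \text{never faces}\ Z_m,\ W_m\ \text{or}\ Y_g.
\end{equation}
In particular, there is no junction $(m,g)$. So the part of a bank between consecutive corners from $\{X,Y\}$ is $e$ or $k\cdot g$. We call it a \emph{span}. It joins an $X$ to a $Y$, and has length $e$ or $\bar e$.

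\subsubsection*{Case $e\ne\bar e$}

A full vertex of degree $3$ has three flags on sides $XY$. So it has a contact between a side $XY$ and a side $YZ$ or $WX$. We call such a contact \emph{odd}.

Suppose that the seam of an odd contact contains no junction $[y^l]$. Then its side $e$ is entire. The other bank is not a span, so it ends at $Z$ or $W$. Hence the seam ends at a vertex $y^lzw$, in one of the contacts
\begin{equation}\label{ends}
Y_e|Z_g\ \ (e=g),\qquad Y_e|W_k\ \ (e=k),\qquad Y_e|W_m\ \ (e=k+im,\ i\ge1).
\end{equation}
In any case $[y^l]$ or $y^lzw$ is a vertex. So we are in the even row, or $(x,y)=(\frac23,\frac12)$.

In the even row there are at least $4l\ge8$ odd contacts. Each $[y^l]$ is interior to one seam, and so accounts for at most two of them. Each $y^lzw$ accounts for at most two through \eqref{ends}, whose last two options exclude each other. So $l=2$, and there are four such vertices, each accounting for exactly two odd contacts, without repetition.

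If one of them is $y^2zw$, it has the contact $Y_e|Z_g$ and $e=g$. By \eqref{wk}, its flag $W_k$ faces $Y_e$. So $e=k$ and $\bar e=2e$. Otherwise some seam has two odd ends and exactly one junction $[y^2]$. One of its banks is a span, and the other consists of two spans of the other kind. So $\bar e=2e$ or $e=2\bar e$. In both cases $Q$ is in Class 4.

Now let $(x,y)=(\frac23,\frac12)$, so that $X$ meets only $X$. A contact $Y_e|Y_g$ would give $e=\bar e$. So a junction $[y^2]$ is $(e,e)$ or $(g,g)$. The banks starting at $X$ are therefore
\[
e,\qquad e\cdot e,\qquad k\cdot m\cdots m,\qquad k\cdot g,\qquad k\cdot g\cdot g,\qquad k\cdot g\cdot g\cdot k,
\]
where the third may have no side $m$. Hence the seam of an odd contact consists of $e$ and either $k\cdot m\cdots m$ or $k\cdot g\cdot g$. It ends at a vertex $y^2zw$, with a flag $Y_e$ facing $Z$ or $W$. The other flag $Y_e$ there must also face $Z$ or $W$. The possible partners are $W_k$ with $e=k$, $W_m$ with $e>k$, and $Z_g$ with $e=k+2g$. So the two partners are $W_m$ and $Z_g$. Then $W_k$ faces $Y_g$ or $Z_m$, contrary to \eqref{wk}.

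\subsubsection*{Case $e=\bar e$}

A tile and its image under the half-turn about the midpoint of $m$ form a rhombus with angles $x,y$. To obtain Class 3, we only need to exclude $(x,y)=(\frac23,\frac49)$.

In that row, $X,Y$ do not meet $Z,W$, and do not occur at junctions. The diagonal of the rhombus bisects $x$, so the angle at $X$ of the triangle $XYZ$ is less than $\frac x2<y$. Hence $g<XZ<k+m$, and $Z_g$ faces neither $W_m$ nor $Z_m$. Together with \eqref{wk}, this shows that a side $m$ in a contact faces only a side $m$, and that there is no junction $(k,m)$.

Suppose that a tile does not share its side $m$ with its half-turn image. Then this side is shared with the mirror image, or lies in a seam without ends made of sides $m$. In both cases the flag $Z_g$ of the tile faces a $W_k$, and its flag $W_k$ faces a $Z_g$. So its corner $Y$ meets an $X$ across $g$, and its corner $X$ meets a $Y$ across $k$. Both ends of its side $e$ are then $xy^3$, and the bank facing $e$ is a span from $Y$ to $Y$. This is impossible.

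Thus the tiles pair up into an edge-to-edge tiling by rhombi, with vertices $x^3$ and $xy^3$. An edge has $x^3$ at one end exactly when it separates two angles $y$ at the other end. So a rhombus has both angles $x$ at vertices $x^3$ exactly when any given one of its angles $y$ is the middle $y$ of its vertex. Hence exactly one of the two rhombi along each edge at $x^3$ has this property. This is impossible around a vertex of degree $3$.
\end{proof}

\begin{proposition}\label{opposite}
A tile of Type VI with $Z,W$ opposite is in Class 2.
\end{proposition}

\begin{proof}
Use the second labeling. We have $p,q<r+s$. The junctions at $[zw]$ have the following contacts and consequences.
\[
\begin{array}{c|c|l}
(r,s)&Z_p|W_q&p=q\\
(q,r)&Z_p|W_s&p=s,\ \text{and $X$ meets $Y$}\\
(p,s)&Z_r|W_q&q=r,\ \text{and $X$ meets $Y$}\\
(p,q)&Z_r|W_s&
\end{array}
\]
In the first row both sides are entire. In the second, $p$ is entire, so the bank from $W_s$ ends at $X$ or $Y$. If it continued past $s$, it would contain $p$, or both $r$ and $s$, and would be too long. The third row is symmetric. We call a contact $Z_r|W_s$ \emph{critical}.

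\subsubsection*{Case $X$ never meets $Y$}

By Table \ref{tab}, $x=\frac23$ and $y\in\{\frac23,\frac12,\frac25\}$. So $Q$ is in Class 2 if $p=q$ or $r=s$. Suppose that neither holds. Then $(p,q)$ is the only junction at $[zw]$. It occurs, because $x^3$ has a mismatch $X_p|X_q$.

The shorter side of its critical contact, say $r$, ends at a junction $[y^2]$. Both sides in the contact at any $[y^2]$ are entire, so such a junction is $(r,r)$ or $(s,s)$. Hence the banks are $r\cdot r$ and $s$, and the seam ends at $y^2zw$. The flag $Z_p$ there faces a bank of length $p$ that ends at $X$. Such a bank consists of sides $p,q$ only, so it is a side $p$. This needs a second $Z$ at the vertex, a contradiction.

\subsubsection*{Case $X$ meets $Y$}

If $r\ne s$, the seam of a critical contact contains a junction $[y^l]$. If both ends of the seam are critical, then each bank contains one. So there are at most as many critical contacts as vertices $[y^l]$. By Table \ref{tab}, this number is at most $4$ in the even row, and $0$ otherwise. For a contradiction, it is enough to show that $r\ne s$, that there is a critical contact, and that there are at least $4l$ of them in the even row.

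\emph{Subcase: neither of $p,q$ equals $r$ or $s$.} There are no junctions $(q,r)$ or $(p,s)$. At a contact between $X$ and $Y$, the bank from $X$ is $p$, $q$, $p\cdot q$ or $q\cdot p$. The bank from $Y$ consists of sides $r,s$, and contains both unless it is a single side. By $p,q<r+s$, the first bank has a junction $(p,q)$, and ends at $X$. Then the second bank ends at $Y$, so it has a junction $(r,s)$. Hence $p=q$ and $r\ne s$. The junction $(p,q)$ gives a critical contact. In the even row there are $8l$ contacts between $X$ and $Y$, and so at least $4l$ junctions $(p,q)$.

\emph{Subcase: one of $p,q$ equals $r$ or $s$.} Up to $z\leftrightarrow w$, we have $p=r$ or $p=s$. Then $r\ne s$, and $q$ differs from all other sides. There are no junctions $(r,s)$ or $(p,s)$. So a bank with several sides that ends at $X$ or $Y$ contains $q$. Hence $W_q$ can face only $W_q$, and $y^lzw$ is not a vertex.

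We claim that a tile has a critical contact at its corner $Z$ if its flag $X_p$ faces another $X$. This is clear if its flag $Z_p$ is outer. Otherwise $p$ is entire, and faces a bank from $X$ to $Z$ or $W$. A bank from $X$ to $W$ is $q$, or contains both $r$ and $s$, so it does not have length $p$. Thus $Z_p$ faces another $Z$ at a vertex $z^2w^2$. Then $Z_r$ faces a flag of $W$, which must be $W_s$. This proves the claim.

Every $x^3$ has such a flag $X_p$. So does every $x^2y$, since otherwise both $Y_r$ and $Y_s$ face flags $X_p$, and one of these contacts is a mismatch. Its banks would be $p$ or $p\cdot q$ from $X$, and $r$, $s$ or $r\cdot q$ from $Y$. As $X$ does not meet $Z,W$, they would have equally many sides, and hence unequal lengths.

Finally, $x^3$ or $x^2y$ is a vertex. For $n=3$ this holds because $x$ and $y$ occur equally often, and otherwise because $v_3\ge8$. The even row has $4l$ vertices $x^2y$. This gives the required critical contacts.
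\end{proof}

\subsection*{Geometric realization of Classes 2, 3 and 4}

In Class 2, let the angles at $A$ and $C$ be $\frac2i$ and $\frac2j$. Then $i$ rotated copies around $A$ form a regular $i$-gon with angle $\frac2j$, which is a face of a Platonic tiling.

In Classes 3 and 4, a tile and its image under the half-turn about the midpoint of $CD$ form a parallelogram with sides $AB$ and $BC+DA$. In Class 3 this is a rhombus, which is determined by its angles. It satisfies the equations of Class 1, or is a face of the spherical rhombic dodecahedron or rhombic triacontahedron. In Class 4 it is the case $q=r$ of the ring construction for 5(b), and its sides are $\frac\pi4$ and $\frac\pi2$.

In all three classes, rotating the cuts about the center of the larger polygon gives $1$-parameter families.

\section{Concave Tiles}\label{concave}

Now $Q$ is concave, with arbitrary angles. A vertex contains at most one angle $>1$, and is then full. Since $2f>f+2$, \eqref{count1} shows that $Q$ has exactly one such \emph{reflex} corner. It lies at $f$ different \emph{reflex vertices}, so $h\le4$. We call the other vertices \emph{special}. If $h>0$, they are four half vertices, or two half vertices and one full vertex.

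The two sides at the reflex corner are the \emph{reflex sides}, and the flags at their other ends are the \emph{tips}. The side of a tip in a contact is entire, and two tips never face each other. A reflex side has its reflex corner at an end of its seam, so a seam contains at most two reflex sides.

\begin{lemma}\label{lune}
In the first labeling, suppose that $z+w=2$ and $g=k=d$. Then $e=\pi$, and $Q$ and its image under the half-turn about the midpoint of $m$ form a lune of angle $\ep$. If $f>16$, then $d,m<\pi$ and
\begin{equation}\label{mbound}
|\pi-2d|<m<|\pi-2d|+\tfrac\pi4.
\end{equation}
\end{lemma}

\begin{proof}
The half-turn about the midpoint $M$ of $m$ exchanges $Z,W$, and exchanges $X,Y$. If $X,Y$ are not antipodal, then $e$ lies on the great circle through $X,M,Y$ and avoids $M$. So the half-turn preserves the boundary of $Q$, and exchanges inside and outside. This gives $f=2$, a contradiction. Hence $e=\pi$, and the lune has angle $x+y=\ep$.

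Take $X,Y$ as poles. The boundary is simple, so $d<\pi$, and $m$ avoids the meridian $e$. Along $m$ the longitude therefore changes by $|x-y|\pi<\frac\pi4$, so $m<\pi$. This change is not zero, since $z\ne1$. The latitudes of $Z,W$ differ by $|\pi-2d|$, and \eqref{mbound} follows.
\end{proof}

\begin{proposition}\label{deg2}
An edge-to-edge tiling by $f\ge3$ copies of a general quadrilateral with a vertex of degree $2$ consists of $f/2$ lunes with common poles, each cut into two tiles as in Lemma \ref{lune}. The tile is $abac$.
\end{proposition}

\begin{proof}
By the Parity Lemma, the tile is $abac$ and Lemma \ref{lune} applies. Since tips do not face each other, each tile shares its side $m$ with its half-turn image. The resulting lunes share their sides of length $\pi$, so they have common poles.
\end{proof}

\begin{proposition}\label{shape}
If $f>16$, then $Q$ is $a^2bc$ with $\aaa=\ep$, or satisfies the hypothesis of Lemma \ref{lune}.
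\end{proposition}

\begin{proof}
By Lemma \ref{eight}, at least $f-8>f/2$ reflex vertices are matched. So no corner occurs at least twice in all of them. Use the first labeling with $W$ reflex. The tips are $X_k$ and $Z_m$. Up to $X\leftrightarrow Z$, there are four cases for the matched reflex vertices.

\emph{All sides differ, or $e=g$.} The flags of $W$ face $X_k$ and $Z_m$. Any further tip would have nothing to face, and $Y$ cannot occur as the fourth corner. So the vertex is $xzw$. Hence $e=g$ and $\aaa=y=\ep$.

\emph{$k=e$.} There is exactly one $Z$, and $Z_g$ faces $Y_g$. So there is no $X$, and the vertex is $y^jzw$. We must have $j=1$, so $\aaa=x=\ep$.

\emph{$k=g$.} There is exactly one $Z$, and at most one of $X,Y$ occurs. By parity of the length $e$, the vertex is $zw$, or contains $x^2zw$ or $y^2zw$. The last two kinds cannot both occur, since their angles add up to more than $4$. So $zw$ is a vertex.

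\emph{$k=m$.} The flags of $W$ face two tips, and there is no other tip. The vertex $xzw$ is not matched, so the vertex is $x^2y^{2i}w$ or $z^2y^{2j}w$. Both kinds must occur. Adding their angle sums gives $i=j=0$ and $x=z$, contrary to Lemma \ref{kite}.
\end{proof}

It remains to show that $f$ is even. We first need some inequalities. They come from the description of earth map tiles in \cite[Section 3]{lqwx}, which we derive again because $f$ may be odd.

\begin{lemma}\label{emt}
Let $Q$ be $a^2bc$ with $\aaa=\ep<\frac14$. If $\ddd>1$, then $b,c<a$. If $\bbb>1$, then $a<\frac\pi2$ and $0<c-b<\min(a,\frac\pi4)$, and $c\le\pi$ implies $\ccc\ge\frac12$.
\end{lemma}

\begin{proof}
In this proof angles are in radians. Take the corner $\aaa$ as the north pole. Since $\bbb+\ccc+\ddd=2\pi$, the half-turns about the midpoints of $b$ and $c$ send the pole to the same point. Their composite takes the corner $\bbb$ to the corner $\ccc$, so it is a nontrivial rotation about the pole. Hence both midpoints lie on the equator. The sides $b,c$ avoid the north pole, and by symmetry also the south pole.

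Let $\Delta_b,\Delta_c$ be the changes of longitude along the path $\bbb\to\ddd\to\ccc$. The boundary is simple, so $\Delta_b+\Delta_c-\aaa\in\{0,\pm2\pi\}$. Modulo $4\pi$, the area $\aaa$ equals the integral of $(1-\cos\theta)\,d\lambda$ along this path, where $\theta$ is the colatitude and $\lambda$ the longitude. By symmetry this integral is $\Delta_b+\Delta_c$. So $\Delta_b+\Delta_c=\aaa$. The cosine law gives
\begin{gather*}
b=L(|\Delta_b|),\quad c=L(|\Delta_c|),\quad\text{where } L(t)=2\arccos(\sin a\cos\tfrac t2),\\
\cos\bbb=-\cot a\cot\tfrac b2,\qquad \cos\ccc=-\cot a\cot\tfrac c2.
\end{gather*}
On $(0,2\pi)$ we have $0<L'\le\sin a$. Also $\Delta_b$ and $\Delta_c$ have the signs of $\pi-\bbb$ and $\pi-\ccc$.

If $\ddd>\pi$, then $\Delta_b,\Delta_c\in(0,\frac\pi4)$ and $b,c<\pi$. From $\bbb+\ccc<\pi$ we get $\cos\bbb+\cos\ccc>0$, so $a>\frac\pi2$. Then $\cos b=-\cos^2a+\sin^2a\cos\Delta_b>\cos a$, and likewise for $c$.

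If $\bbb>\pi$, then $\Delta_c=|\Delta_b|+\aaa$, so $0<c-b\le\aaa\sin a$. From $\ccc<2\pi-\bbb<\pi$ we get $\cos\bbb<\cos\ccc$, so $a<\frac\pi2$. The formula for $\cos\ccc$ gives the last claim.
\end{proof}

\begin{proposition}\label{even}
A concave tile with $f>16$ is in Class 1 or 6.
\end{proposition}

\begin{proof}
By Proposition \ref{shape}, it suffices to exclude odd $f$. Suppose that $f$ is odd. Call a side \emph{free} if its seam is nontrivial. Trivial seams use sides in equal pairs. So a length occurring once in $Q$ has an odd number of free sides, and the length occurring twice has an even number. In particular $h>0$, and there are at least three special vertices.

We write $\equiv$ for equality in $\mathbb R/\ep\mathbb Z$. The element $1=f\ep/4$ has order $4$ there. Hence
\begin{equation}\label{nonzero}
\text{no special vertex has angle sum}\ \equiv0.
\end{equation}

\subsubsection*{Case $a^2bc$ with $\ddd>1$}

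A seam contains at most two sides $b$ or $c$, and $b,c<a$. So a seam with exactly one $b$, or exactly one $c$, gives $b+c=a$ and has an odd number of sides $a$. The number of such seams is odd. Hence another seam has an odd number of sides $a$. It gives $2b=a$ or $2c=a$, so $b=c$, a contradiction.

\subsubsection*{Case $a^2bc$ with $\bbb>1$ (or symmetrically $\ccc>1$)}

Suppose that $b$ is a multiple of $a$. By Lemma \ref{emt}, $c$ is the longest side and is not a multiple of $a$. In a seam with an odd number of sides $c$, one bank then has at least three more of them than the other. This bank is the longer one, as a seam has at most six sides. So $b$ is not a multiple of $a$.

Since $b<c$, a tip $\ddd_b$ in a contact must now face $\bbb_b$. Let $N$ be the odd number of free sides $b$. Their corners $\ddd$ lie at half vertices, with $\ddd_b$ outer. So $N$ reflex vertices contain no $\ddd$ and have a mismatch, and each of the others contains exactly one $\ddd$.

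If $\ccc\equiv0$, then a reflex vertex without $\ddd$ gives $\ccc+\ddd=2-\bbb\equiv0$. So $\aaa\equiv\ccc\equiv\ddd\equiv0$, contrary to \eqref{nonzero}. Hence $\ccc\not\equiv0$, and every reflex vertex containing $\ddd$ is $\bbb\ccc\ddd$. The special vertices thus contain $N$ corners $\ddd$ and at most $N$ corners $\ccc$. By \eqref{nonzero} we get $N\ge3$. So there are at least two nontrivial seams.

Suppose that $c>\pi$. Lemma \ref{emt} gives $a<b<c$ and $2a<c<a+b$, and we know that $b\ne2a$. So no side is the sum of two sides, and there are exactly two nontrivial seams, with four sides each. One of them has exactly one side $b$, which is not entire. This is impossible: $b+a$ and $b+c$ differ from $2a$, $a+c$, $2c$, and $b$ plus two sides exceeds $c$.

So $c\le\pi$ and $\ccc\ge\frac12$. A reflex vertex without $\ddd$ is then $\aaa^i\bbb\ccc$, with $\ddd\equiv0$, or $\aaa^i\bbb$, with $\ccc+\ddd\equiv0$. These exclude each other. In the first case no special vertex contains $\ccc$, contrary to \eqref{nonzero}. So $\ddd\equiv-\ccc$, and the special vertices contain exactly $N$ corners $\ccc$.

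At a special vertex put $\tau=n_\ccc-n_\ddd$. These numbers add up to $0$. At a half vertex we have $|\tau|\le2$ and $\tau\ccc\equiv1$. Thus $\tau\ne0$, and the order of $\ccc$ is a multiple of $4$. The values $2$ and $-2$ cannot both occur, since $2\not\equiv0$. So all half vertices have the same $\tau$. Hence $h=2$. The full special vertex contains no $\ddd$, so the common value is negative.

As $N\ge3$ is odd, the two half vertices contain one and two corners $\ddd$. So they are $[\aaa^i\ddd]$ and $[\aaa^j\ccc\ddd^2]$. In each, an odd number of flags of length $c$ lie in contacts, so each has a mismatch. With the three reflex vertices without $\ddd$, we get $5>2h$ mismatches, a contradiction.

\subsubsection*{Case of Lemma \ref{lune}}

Let $W$ be the reflex corner. The side lengths are $d,d,m,\pi$.

Suppose that $m=id$ for an integer $i$. Some seam has an odd number of sides $\pi$, and its length is at most $2\pi$. So $\pi=jd$ for an integer $j$. By \eqref{mbound} and $m<\pi$, we have $i=j-1$. The total length of the free sides is then an odd multiple of $d$. But it is twice the length of the nontrivial seams, a contradiction. So $m$ is not a multiple of $d$, and no free side $m$ is entire.

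Let $N$ be the odd number of free sides $m$. The other tiles pair up into lunes, and each lune contributes $\ep$ at each of its poles. If $N=1$, then by \eqref{nonzero} the corners $X,Y,Z$ of the unpaired tile lie at three different special vertices. Its reflex vertex gives $z=2-w\equiv0$. Then the vertex at its corner $Z$ violates \eqref{nonzero}. So $N\ge3$, and there are at least two nontrivial seams.

The \emph{parity} of a seam is the triple of its numbers of sides $d,m,\pi$, modulo $2$. The parities add up to $(0,1,1)$. We list the possible relations, using \eqref{mbound}, $d,m<\pi$, and the fact that $m$ is not a multiple of $d$.
\begin{itemize}
\item A seam with one junction gives $\pi=m+d$, $d=2m$, $\pi=2m$ or $\pi=2d$. The parities are $(1,1,1)$, $(1,0,0)$, $(0,0,1)$, $(0,0,1)$. The first relation excludes the others, since we would get $m=2d-\pi$ or $m=d$.
\item A seam with two junctions cannot have exactly one side $m$.
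\item A seam with three junctions and one side $m$ gives $\pi=m+d$ or $m+\pi=3d$, with parity $(1,1,1)$, or $m+2d=2\pi$, with parity $(0,1,0)$.
\end{itemize}
If no seam has three junctions, the number of seams with one junction and relation $\pi=m+d$ is odd. There are no other seams with one junction, so $h$ is odd, a contradiction.

So there is one seam with one junction, and one with three. By parity and $N\ge3$, the pairs of relations are as follows.
\[
\begin{array}{l|l}
\text{one junction}&\text{three junctions}\\ \hline
\pi=m+d&2m=d,\quad 2m=3d,\quad\text{or}\quad 2m+d=2\pi\\
d=2m&\pi=m+d\quad\text{or}\quad m+\pi=3d\\
\pi=2m\ \text{ or }\ \pi=2d&m+2d=2\pi
\end{array}
\]
The solutions with $0<d,m<\pi$ are
\[
(d,m)=(\tfrac{2\pi}3,\tfrac\pi3),\quad(\tfrac{2\pi}5,\tfrac{3\pi}5),\quad(\tfrac{2\pi}5,\tfrac\pi5),\quad(\tfrac{3\pi}4,\tfrac\pi2).
\]
Each violates \eqref{mbound}.
\end{proof}

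\subsection*{Geometric realization of Class 6}

By Lemma \ref{lune}, two tiles of Class 6 form a lune of angle $\ep$, and $f/2$ such lunes tile the sphere. To obtain these tiles, choose a point inside the lune and off its middle meridian. Join one pole to this point, the point to its image under the half-turn about the center of the lune, and the image to the other pole. This gives a $2$-parameter family for each even $f$.

\bigskip
Propositions \ref{avc}--\ref{opposite} show that the list in the theorem is complete for convex tiles, and Proposition \ref{even} does so for concave tiles. The three realizations show that every quadrilateral in the list tiles the sphere. This proves the theorem.

\end{document}
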